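\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Non-homogeneous chains and regenerative phenomena]{Non-homogeneous Markov chains and regenerative phenomena}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the diagonal transition probabilities of continuous non-homogeneous Markov chains with countably many states. This solves the non-homogeneous form of Kingman's Markov characterization problem. First, an integral equation is shown to give a homeomorphism between all continuous non-homogeneous $p$-functions and an explicit class of measures on the set of intervals. A $p$-function then belongs to a Markov chain exactly when its measure is a countable sum of product measures whose second factors have unbounded support. We also decide whether the intrinsic time theorems of Goodman and Goodman--Johansen extend to all countable chains. They do not: a transition probability can have unbounded variation on every interval. A change of time making all transition probabilities locally Lipschitz exists if and only if every state is stable.
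\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Let $P(s,t)=(p_{ij}(s,t))$, $0\le s\le t$, be stochastic matrices on a countable set. Suppose that they satisfy the Chapman--Kolmogorov equation, have continuous entries, and equal the identity when $s=t$.

In three cases continuity is known to imply much more. If $P(s,t)$ depends only on $t-s$, its entries are continuously differentiable for $t>s$ by Ornstein's theorem \cite{Orn60}, even when instantaneous states are present. If the state space is finite, Goodman \cite{Goo70} found an \emph{intrinsic time}: a change of the time scale after which the entries are absolutely continuous and satisfy Kolmogorov's equations. Goodman and Johansen \cite{GJ73} treated countable chains whose continuity is uniform in the state. These results leave the following question.

\begin{enumerate}[label=\rm(\Roman*)]
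\item\label{Q1} Does every continuous chain with countably many states become absolutely continuous after a change of time?
\end{enumerate}

For homogeneous chains, Kingman \cite{Kin71} went beyond regularity and described all functions that can occur as $p_{ii}$. His description uses a Laplace transform in $t-s$, and so does not address the next question.

\begin{enumerate}[label=\rm(\Roman*)]
\setcounter{enumi}{1}
\item\label{Q2} Which functions of two variables occur as $p_{ii}(s,t)$?
\end{enumerate}

We know of no earlier answer to either question, and we answer both. The natural setting for \ref{Q2} is the larger class of \emph{$p$-functions}, which describe the visits of a process to one regenerative state. We attach to each $p$-function a generator. It is a measure $N$ on the set of intervals $(a,b)$, and it determines $p$ through
\[
p(s,t)=1-\int_{\{s\le a<t<b\}}p(s,a)\,N(da\,db).
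\]
The measures that occur are called \emph{admissible} (Definition \ref{def:adm}). Figure \ref{fig} shows the resulting correspondences.

\begin{figure}[h]
\[
\begin{array}{ccc}
\text{$p$-functions} & \overset{\text{Theorem \ref{thm:gen}}}{\longleftrightarrow} & \text{admissible measures}\\[1mm]
\cup & & \cup\\
\text{diagonal entries of chains} & \overset{\text{Theorem \ref{thm:markov}}}{\longleftrightarrow} & \text{admissible sums of blocks}
\end{array}
\]
\caption{The two correspondences}\label{fig}
\end{figure}

Here a block is a product measure $\alpha(da)\beta(db)$ in which $\beta$ has unbounded support. The upper arrow is a homeomorphism (Theorem \ref{thm:conv}), and the lower one answers \ref{Q2}.

It follows that every continuous function which starts at $1$ and afterwards stays in $(0,1)$ occurs as $p_{ii}(0,\cdot)$ (Theorem \ref{thm:h}). Hence the answer to \ref{Q1} is negative, and one instantaneous state is enough for a counterexample. If all states are stable, the answer is affirmative without any uniformity assumption (Theorem \ref{thm:stable}). We do not attempt to characterize the off-diagonal entries.

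\subsection{Related work: the homogeneous theory}\label{sec:hom}

Let $p(s,t)=p(t-s)$ be a homogeneous $p$-function. Kingman \cite{Kin64}, \cite[Chapter 3]{Kin72} proved that there is a unique measure $\mu$ on $(0,\infty]$ with $\int\min(1,x)\,\mu(dx)<\infty$ such that
\begin{equation}\label{eq:kingman}
p(t)=1-\int_0^t p(a)\,\mu((t-a,\infty])\,da,
\end{equation}
and that every such $\mu$ occurs. By \cite{Kin71}, \cite[Chapter 6]{Kin72}, $p$ is a diagonal entry of a homogeneous chain if and only if $\mu$ has on $(0,\infty)$ a lower semicontinuous density $f$ of one of two kinds: either $f=0$, or $f$ is everywhere positive and $f(x)\ge e^{-cx}$ for some $c$ and all large $x$. These two theorems are used only for the comparison in Section \ref{sec:compare}.

Several of our tools are classical. We obtain the generator from a last-exit decomposition, as in the homogeneous theory \cite{Chu67,Kin72} and in general excursion theory \cite{Dyn71,Mai75}. In the opposite direction we use a counter of type I driven by a Poisson process. We make it well defined by tracing ancestors backwards in time, a device familiar from loss networks \cite{FFG01}. The chains that we construct are time-dependent versions of Kolmogorov's example with one instantaneous state; see \cite{Chu67}.

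\subsection{Plan of the paper}

Section \ref{sec:stable} fixes the definitions and constructs an intrinsic time for chains with stable states. Section \ref{sec:gen} introduces the generator of a $p$-function, establishes the bijection and describes convergence. Section \ref{sec:markov} answers \ref{Q2}, deduces the negative answer to \ref{Q1}, and compares the result with Kingman's. Appendix \ref{sec:app} contains the Mecke formula and two auxiliary lemmas.

\section{Transition functions and intrinsic time}\label{sec:stable}

\subsection{Preliminaries on transition functions}

Throughout, $\Delta=\{(s,t):0\le s\le t<\infty\}$.

\begin{definition}
A \emph{transition function} on a countable set $E$ is a family of stochastic matrices $P(s,t)=(p_{ij}(s,t))_{i,j\in E}$, $(s,t)\in\Delta$, such that
\begin{enumerate}[label=\rm(TF\arabic*)]
\item $P(t,t)$ is the identity matrix,
\item\label{TF2} $P(s,u)P(u,t)=P(s,t)$ for $s\le u\le t$,
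\item each $p_{ij}$ is continuous on $\Delta$.
\end{enumerate}
A \emph{clock} is an increasing homeomorphism of $[0,\infty)$.
\end{definition}

For any partition $s=t_0<\dots<t_n=t$ we have $p_{ii}(s,t)\ge\prod_k p_{ii}(t_{k-1},t_k)$. A fine partition shows that $p_{ii}>0$ on $\Delta$. Put
\[
\lambda_i(s,t)=\sup\sum_{k}-\log p_{ii}(t_{k-1},t_k),\qquad \lambda_i(t)=\lambda_i(0,t),
\]
where the supremum is over the partitions of $[s,t]$. Refining a partition does not decrease the sum, so $\lambda_i(s,u)+\lambda_i(u,t)=\lambda_i(s,t)$. The state $i$ is \emph{stable} if $\lambda_i(t)<\infty$ for all $t$, and \emph{instantaneous} otherwise. For homogeneous chains this is the usual terminology.

\subsection{Intrinsic time for chains with stable states}

\begin{theorem}\label{thm:stable}
For a transition function the following are equivalent.
\begin{enumerate}[label=\rm(S\arabic*)]
\item\label{S1} Every state is stable.
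\item\label{S2} There is a clock $\tau$ such that every $p_{ij}(s,t)$ is a locally Lipschitz function of $(\tau(s),\tau(t))$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{\ref{S2} $\Rightarrow$ \ref{S1}.} On short subintervals $[s,t]$ of $[0,T]$ we have
\[
-\log p_{ii}(s,t)\le 2(1-p_{ii}(s,t))\le C(\tau(t)-\tau(s)).
\]
Hence $\lambda_i(T)\le C\tau(T)$.

\medskip\noindent
\underline{\ref{S1} $\Rightarrow$ \ref{S2}.} We first show that $\lambda_i$ is continuous. Suppose that $\lambda_i(t,u)\ge c>0$ for all $u>t$. Take a partition of $[t,u]$ whose sum exceeds $c/2$, and insert a point $u'$ so close to $t$ that the first term is less than $c/4$. Then $\lambda_i(u',u)>c/4$. Repeating this on $[t,u']$, and so on, gives $\lambda_i(t,u)=\infty$, a contradiction. Left continuity is proved in the same way.

For $s\le s'\le t$, condition \ref{TF2} gives
\begin{equation}\label{eq:s}
|p_{ij}(s,t)-p_{ij}(s',t)|\le 1-p_{ii}(s,s')\le\lambda_i(s')-\lambda_i(s).
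\end{equation}
Next put $m_{ij}(s,t)=e^{\lambda_j(t)}p_{ij}(s,t)$. It is non-decreasing in $t$, because $p_{ij}(s,t')\ge p_{ij}(s,t)p_{jj}(t,t')$ for $t\le t'$. Since $m_{ij}(0,t)=\sum_k p_{ik}(0,s)m_{kj}(s,t)$, we obtain for $s\le t\le t'$
\begin{equation}\label{eq:t}
0\le m_{ij}(s,t')-m_{ij}(s,t)\le\frac{m_{ij}(0,t')-m_{ij}(0,t)}{p_{ii}(0,s)}.
\end{equation}
List the functions $\lambda_i$ and $m_{ij}(0,\cdot)-m_{ij}(0,0)$ as $g_1,g_2,\dots$, and define the clock
\[
\tau(t)=t+\sum_{n}\frac{2^{-n}g_n(t)}{1+g_n(n)}.
\]
Each $g_n$ is a Lipschitz function of $\tau$. Now \eqref{eq:s} and \eqref{eq:t} give \ref{S2}.
\end{proof}

\begin{remark}
Finite chains and uniformly continuous chains satisfy \ref{S1}. Indeed, suppose that $p_{kk}(r,t)\ge3/4$ for all states $k$ and all $r\in[s,t]$. Start the chain from $i$ at time $s$, and consider the first point of a partition of $[s,t]$ at which it is not in $i$. This gives $p_{ii}(s,t)\le\prod_k p_{ii}(t_{k-1},t_k)+1/4$, so $\lambda_i(s,t)\le\log2$.
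\end{remark}

\section{Bijection between $p$-functions and measures on intervals}\label{sec:gen}

This section constructs a generator for every continuous $p$-function, with no stability assumption.

\subsection{Regenerative phenomena and their gaps}

\begin{definition}
A continuous function $p$ on $\Delta$ with $p(t,t)=1$ is a \emph{$p$-function} if there is a $\{0,1\}$-valued process $(Z_t)_{t\ge0}$ such that
\begin{equation}\label{eq:product}
\PP(Z_{t_1}=\dots=Z_{t_n}=1)=p(0,t_1)p(t_1,t_2)\cdots p(t_{n-1},t_n)
\end{equation}
whenever $0\le t_1\le\dots\le t_n$. The process is called a \emph{regenerative phenomenon}.
\end{definition}

A diagonal entry $p_{oo}$ of a transition function is a $p$-function: take $Z_t=\one_{\{X_t=o\}}$, where $X$ is the chain with $X_0=o$.

The events in \eqref{eq:product} form a $\pi$-system. Therefore $p$ determines the law of $Z$, and the past and the future at time $r$ are conditionally independent given $Z_r=1$. Inserting a fine partition in \eqref{eq:product} shows that $0<p\le1$. We write
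\[
\hat p(s,r)=\PP(Z_s=1\mid Z_r=1)=\frac{p(0,s)p(s,r)}{p(0,r)},\qquad s\le r,
\]
and
\[
\varepsilon(s,t)=\max_{s\le r\le t}\max\{1-p(r,t),\,1-\hat p(s,r)\}.
\]
Then $\varepsilon(s,t)\to0$ locally uniformly as $t-s\to0$, and $\PP(Z_s\ne Z_t)\le2\varepsilon(s,t)$. Let $V=\{r\in\Q\cap[0,\infty):Z_r=1\}$, and let $\overline V$ be its closure.

\begin{lemma}\label{lem:V}
\begin{enumerate}[label=\rm(\arabic*)]
\item For $s\le t$ and $u\in\{s,t\}$ we have $\PP(V\cap[s,t]\ne\emptyset,\ Z_u=0)\le\varepsilon(s,t)$.
\item For each fixed $t$ the following holds almost surely. If $Z_t=0$, then $t\notin\overline V$. If $Z_t=1$, then $V$ accumulates at $t$ from the right, and also from the left when $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to replace $[s,t]$ by a finite set $F\subset\Q\cap[s,t]$. Given that $r$ is the first point of $V\cap F$, the event $Z_t=0$ has probability $1-p(r,t)$. Given that $r$ is the last point, the event $Z_s=0$ has probability $1-\hat p(s,r)$. Sum over $r$.

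(2) The first assertion follows from (1), applied to intervals shrinking to $t$ from either side. The second holds because $Z_r\to Z_t$ in probability as $r\to t$ through rationals from either side.
\end{proof}

Identify an interval $(a,b)$ with a point of $\Gamma=\{(a,b):0<a<b\le\infty\}$, and put
\[
R_t=\{(a,b)\in\Gamma:a<t<b\},\qquad t\ge0.
\]
Thus $R_0=\emptyset$, and $R_t\setminus R_s=\{s\le a<t<b\}$ for $s\le t$.

The components of $[0,\infty)\setminus\overline V$ are called \emph{gaps}. By Lemma \ref{lem:V} they almost surely belong to $\Gamma$. They can be enumerated measurably through the rationals they contain. The \emph{gap measure} $M$ assigns to a Borel subset of $\Gamma$ the expected number of gaps in it. It depends only on $p$.

If a gap contains exactly one of the points $s<t$, then almost surely $Z$ vanishes at that point and $V$ meets $[s,t]$. Hence Lemma \ref{lem:V} gives
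\begin{equation}\label{eq:M}
M(R_t)=1-p(0,t),\qquad M(R_s\triangle R_t)\le2\varepsilon(s,t).
\end{equation}

\subsection{The renewal integral equation}

\begin{definition}\label{def:adm}
A Borel measure $N$ on $\Gamma$ is \emph{admissible} if, for every $t\ge0$,
\[
N(R_t)<\infty\qquad\text{and}\qquad\lim_{s\to t}N(R_s\triangle R_t)=0.
\]
\end{definition}

\begin{remark}\label{rem:adm}
An equivalent condition is that $t\mapsto N(R_t)$ is finite and continuous, and that $N\{a=t\}=N\{b=t\}=0$ for all finite $t$. For necessity, let $s\downarrow t$ in $\{a=t,\ b>s\}\subset R_s\setminus R_t$, and argue similarly for $b$. Sufficiency is Scheff\'e's lemma.

An admissible measure is $\sigma$-finite. It remains admissible when multiplied by a continuous positive function of $a\in[0,\infty)$.
\end{remark}

For an admissible $N$ we consider the equation
\begin{equation}\label{eq:RE}
p(s,t)=1-\int_{R_t\setminus R_s}p(s,a)\,N(da\,db),\qquad (s,t)\in\Delta.
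\end{equation}

\begin{lemma}\label{lem:volterra}
Let $N$ be admissible and $T>0$. There is $\theta>0$ such that
\begin{equation}\label{eq:half}
\int_{R_t}e^{\theta a}\,N(da\,db)\le\tfrac12e^{\theta t},\qquad 0\le t\le T.
\end{equation}
For each fixed $s$, equation \eqref{eq:RE} has at most one locally bounded measurable solution $p(s,\cdot)$.
\end{lemma}

\begin{proof}
The map $t\mapsto\one_{R_t}\in L^1(N)$ is uniformly continuous on $[0,T]$. Choose $C,\delta>0$ such that $N(R_t)\le C$ and $N(R_s\triangle R_t)\le1/4$ whenever $s,t\le T$ and $|t-s|\le\delta$. Then choose $\theta$ with $Ce^{-\theta\delta}\le1/4$. With $s=\max(t-\delta,0)$, each of $R_t\setminus R_s$ and $R_t\cap R_s$ contributes at most $e^{\theta t}/4$ to the integral. This proves \eqref{eq:half}.

If $d$ is the difference of two solutions, \eqref{eq:half} shows that $\sup_{s\le t\le T}e^{-\theta t}|d(t)|$ is at most half of itself. So it is zero.
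\end{proof}

\subsection{Generators of $p$-functions}

\begin{theorem}\label{thm:gen}
For every $p$-function $p$ there is a unique admissible measure $N$ satisfying \eqref{eq:RE}. It is given in terms of the gap measure by
\begin{equation}\label{eq:NM}
M(da\,db)=p(0,a)\,N(da\,db).
\end{equation}
Conversely, for every admissible $N$ there is a unique $p$-function satisfying \eqref{eq:RE}. We call $N$ the \emph{generator} of $p$.
\end{theorem}

\begin{proof}
{\bf Step 1:} from $p$ to $N$. Define $N$ by \eqref{eq:NM}. It is admissible by \eqref{eq:M}. Fix $s<t$ and finite sets $F_n$ increasing to $\Q\cap(s,t)$. On the event $B_n=\{V\cap F_n\ne\emptyset,\ Z_t=0\}$, let $A_n=\max(V\cap F_n)$. Conditional independence at each possible value of $A_n$ gives
\begin{equation}\label{eq:last}
\PP(\{Z_s=1\}\cap B_n)=\EE[\hat p(s,A_n);B_n].
\end{equation}
By Lemma \ref{lem:V}(2), the left side tends to $\PP(Z_s=1,Z_t=0)=p(0,s)(1-p(s,t))$.

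Up to a null set, $B_n$ increases to the event that $t$ lies in a gap $(a,b)$ with $a>s$, and on this event $A_n\to a$. Hence the right side of \eqref{eq:last} tends to
\[
\int_{\{s<a<t<b\}}\hat p(s,a)\,dM=p(0,s)\int_{R_t\setminus R_s}p(s,a)\,dN.
\]
This proves \eqref{eq:RE}.

\medskip\noindent
{\bf Step 2:} a Poisson construction. Now let $N$ be any admissible measure, and let $\Pi$ be a Poisson process on $\Gamma$ with intensity $N$. By Remark \ref{rem:adm}, its intervals almost surely have distinct left endpoints.

A \emph{backward sequence} from $t$ is a sequence of points $(a_1,b_1)\in R_t$, $(a_2,b_2)\in R_{a_1}$, $\dots$ of $\Pi$. For $t\le T$, the Mecke formula \eqref{eq:mecke} and \eqref{eq:half} show that the expected number of such sequences of length $k$ is at most $2^{-k}e^{\theta t}$. Every interval contains a rational. So almost surely each interval of $\Pi$ starts only finitely many backward sequences.

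The following recursive definition therefore makes sense for all $s\ge0$. An interval $(a,b)\in\Pi$ is \emph{$s$-accepted} if $a\ge s$ and no $s$-accepted interval contains $a$. The $s$-accepted intervals are pairwise disjoint. For $t\ge s$, put $Z^s_t=0$ if one of them contains $t$, and $Z^s_t=1$ otherwise. We record three properties.

\begin{enumerate}[label=\rm(P\arabic*)]
\item\label{P1} $Z^s_t$ depends only on the points of $\Pi$ with $s\le a<t$.
\item\label{P2} If $Z^s_u=1$, an interval with $a\ge u$ is $s$-accepted if and only if it is $u$-accepted, and $Z^s_t=Z^u_t$ for $t\ge u$.
\item\label{P3} Add a fixed point $(a,b)$ with $a\ge s$ to $\Pi$. Almost surely, the values $Z^s_r$ for $r\le a$ do not change, and the new point is $s$-accepted if and only if $Z^s_a=1$. If it is accepted and $b<\infty$, the $s$-accepted intervals meeting $[b,\infty)$ are exactly the $b$-accepted intervals of $\Pi$. The latter are independent of $Z^s_a$.
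\end{enumerate}

Property \ref{P1} is clear from the definition. Property \ref{P2} follows by induction along the recursion, since no $s$-accepted interval that starts before $u$ extends beyond $u$. For \ref{P3}, disjointness gives $Z^s_b=1$ in the enlarged configuration when the new point is accepted; now apply \ref{P1} and \ref{P2}.

\medskip\noindent
{\bf Step 3:} from $N$ to $p$. Put $p(s,t)=\PP(Z^s_t=1)$ and $Z_t=Z^0_t$. By \ref{P2}, with $t_0=0$,
\[
\{Z_{t_1}=\dots=Z_{t_n}=1\}=\bigcap_{k=1}^n\{Z^{t_{k-1}}_{t_k}=1\}.
\]
The events on the right are independent by \ref{P1}, so \eqref{eq:product} holds.

We have $p(s,t)\ge1-N(R_t\setminus R_s)$, and a fine partition then gives $p(0,s)>0$. Moreover $\PP(Z_t\ne Z_{t'})\le N(R_t\triangle R_{t'})$. Thus $p(s,t)=\PP(Z_s=Z_t=1)/\PP(Z_s=1)$ is continuous, and $p$ is a $p$-function.

By \eqref{eq:mecke} and \ref{P3}, the intensity measure of the $s$-accepted intervals is
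\begin{equation}\label{eq:intensity}
\one_{\{a\ge s\}}\,p(s,a)\,N(da\,db).
\end{equation}
At most one of them contains $t$. Evaluating \eqref{eq:intensity} on $R_t$ therefore gives \eqref{eq:RE}. By Lemma \ref{lem:volterra}, no other $p$-function satisfies this equation.

\medskip\noindent
{\bf Step 4:} uniqueness of $N$. We claim that the gaps of the process in Step 3 are almost surely the $0$-accepted intervals.

Add a fixed point $(a,b)$ as in \ref{P3}, and suppose that it is accepted. Then $Z_a=1$, so by Lemma \ref{lem:V}(2) the set $V$ almost surely accumulates at $a$ from the left. If $b<\infty$, then $Z_r=Z^b_r$ for $r>b$ in the enlarged configuration. Since $p(b,r)\to1$ as $r\downarrow b$, we also have $b\in\overline V$ almost surely. By \eqref{eq:mecke}, the finite endpoints of all accepted intervals lie in $\overline V$ almost surely.

An accepted interval is open and misses $V$, so it is a gap. Conversely, a gap contains a rational $r$ with $Z_r=0$, so it meets an accepted interval and must equal it. This proves the claim.

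By \eqref{eq:intensity}, the gap measure of $p$ is $p(0,a)N(da\,db)$. Since the gap measure depends only on $p$, different admissible measures give different solutions of \eqref{eq:RE}.
\end{proof}

\subsection{Convergence of $p$-functions}

For an admissible measure $N$, define its \emph{covering function} by
\[
L(s,t)=N(R_s\cap R_t)=N\{a<s,\ b>t\},\qquad (s,t)\in\Delta.
\]
It satisfies
\begin{equation}\label{eq:L}
\begin{gathered}
N(R_s\triangle R_t)=L(s,s)+L(t,t)-2L(s,t),\\
|L(s,t)-L(s',t')|\le N(R_s\triangle R_{s'})+N(R_t\triangle R_{t'}).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:conv}
Let $p,p_1,p_2,\dots$ be $p$-functions with generators $N,N_1,N_2,\dots$ and covering functions $L,L_1,L_2,\dots$. The following are equivalent.
\begin{enumerate}[label=\rm(C\arabic*)]
\item\label{C1} $p_n\to p$ locally uniformly on $\Delta$.
\item\label{C2} $L_n\to L$ locally uniformly on $\Delta$.
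\end{enumerate}
\end{theorem}

\begin{proof}
\underline{\ref{C2} $\Rightarrow$ \ref{C1}.} Fix $T$, and let $\|\cdot\|$ be the supremum norm on $\{s\le t\le T\}$. On this set the $L_n$ are uniformly bounded and equicontinuous. By \eqref{eq:L}, the constants $C,\delta,\theta$ in the proof of Lemma \ref{lem:volterra} can be chosen to serve $N$ and all $N_n$. Put
\[
e_n(s,t)=\int_{R_t\setminus R_s}p(s,a)\,d(N_n-N).
\]
Approximate $p(s,\cdot)$ on $[s,t]$ by a step function with $m$ equal steps. If $\omega$ is the modulus of continuity of $p$, this gives
\[
\|e_n\|\le2C\omega(T/m)+2m\|L_n-L\|.
\]
Hence $\|e_n\|\to0$. Subtracting the equations \eqref{eq:RE} for $p_n$ and $p$ and using \eqref{eq:half}, we obtain $\|p_n-p\|\le2e^{\theta T}\|e_n\|\to0$.

\medskip\noindent
\underline{\ref{C1} $\Rightarrow$ \ref{C2}.} By \eqref{eq:M} and \eqref{eq:NM},
\[
N_n(R_s\triangle R_t)\le\frac{2\varepsilon_n(s,t)}{\min_{a\le t}p_n(0,a)},
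\]
where $\varepsilon_n$ is formed from $p_n$. On bounded sets the right side tends to zero with $t-s$, uniformly in $n$. By \eqref{eq:L} the $L_n$ are locally equicontinuous, and $L_n(0,t)=0$.

Every subsequence thus has a further subsequence that converges locally uniformly. By Lemma \ref{lem:limit}, its limit is the covering function of an admissible measure. By the implication already proved, this measure generates $p$. So it equals $N$ by Theorem \ref{thm:gen}.
\end{proof}

\section{Diagonal transition probabilities of non-homogeneous chains}\label{sec:markov}

We now determine which generators come from Markov chains. Suppose that a chain is away from $o$ at time $t$. Given its state, the two endpoints of the current gap are independent, and the gap can be arbitrarily long. These turn out to be the only constraints.

\subsection{The Markov characterization}

\begin{definition}
A \emph{block} is a measure $\alpha(da)\beta(db)$ on $\Gamma$ such that, for some $q>0$, $\alpha$ is a finite measure on $(0,q)$, $\beta$ is a probability measure on $(q,\infty]$, and $\beta((T,\infty])>0$ for all finite $T$.
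\end{definition}

Countable sums below may be finite or empty.

\begin{theorem}\label{thm:markov}
Let $p$ be a $p$-function with generator $N$. The following are equivalent.
\begin{enumerate}[label=\rm(M\arabic*)]
\item\label{M1} $p=p_{oo}$ for some transition function on a countable set and some state $o$.
\item\label{M2} For every $t>0$, the restriction of $N$ to $R_t$ is a countable sum of blocks.
\item\label{M3} $N$ is a countable sum of blocks.
\end{enumerate}
When they hold, the transition function can be chosen so that every state other than $o$ is stable.
\end{theorem}

\begin{proof}
\underline{\ref{M1} $\Rightarrow$ \ref{M2}.} Let $X$ be the chain with $X_0=o$, and put $Z_t=\one_{\{X_t=o\}}$. Fix $t>0$. On $\{X_t\ne o\}$, the point $t$ almost surely lies in the gap with endpoints
\[
a=\sup(V\cap[0,t)),\qquad b=\inf(V\cap(t,\infty)).
\]
Let $j\ne o$ with $p_{oj}(0,t)>0$. Given $X_t=j$, the variables $a$ and $b$ are independent by the Markov property. Call their laws $\alpha_j$ and $\beta_j$. By \eqref{eq:NM},
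\[
\one_{R_t}N(da\,db)=\sum_{j}\frac{p_{oj}(0,t)}{p(0,a)}\,\alpha_j(da)\,\beta_j(db).
\]

It remains to show that $\beta_j([T,\infty])>0$ for every $T>t$. Choose $\delta>0$ such that $p_{jj}(s,u)\ge3/4$ and $p_{oj}(s,u)\le1/4$ whenever $s\le u\le T$ and $u-s\le\delta$. Take such $s,u$ and condition on $X_s=j$. The event that $X_u=j$ and $V$ meets $[s,u]$ has probability at most $1/4$. To see this, decompose at the first visit to $o$ in a finite set of rationals, and let that set increase. Therefore
\[
\PP(X_u=j,\ V\cap[s,u]=\emptyset\mid X_s=j)\ge\tfrac12.
\]
Dividing $[t,T]$ into $m$ such intervals gives $\beta_j([T,\infty])\ge2^{-m}$.

\medskip\noindent
\underline{\ref{M2} $\Rightarrow$ \ref{M3}.} Cutting $\Gamma$ into disjoint rectangles would remove the tails of the second factors. We use weights instead, keeping some of the mass in reserve at each stage. Put
\[
D_n=\{k2^{-n}:1\le k\le n2^n\},\qquad U_n=\bigcup_{q\in D_n}R_q,\qquad \varphi_n=(1-2^{-n})\one_{U_n}.
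\]
Then $\varphi_0=0$ and $\varphi_n\uparrow1$ on $\Gamma$. The function $\psi_n=\varphi_n-\varphi_{n-1}$ vanishes off $U_n$ and takes values in $[2^{-n},1]$ on $U_n$.

The set $U_n$ is the disjoint union of the sets
\[
S_{n,q}=R_q\cap\{a\ge q-2^{-n}\},\qquad q\in D_n.
\]
A point $(a,b)\in S_{n,q}$ belongs to $U_{n-1}$ exactly when $D_{n-1}$ meets $[q,b)$. Hence $\psi_n$ depends only on $b$ on $S_{n,q}$.

Consequently, multiplying a block carried by $R_q$ by $\psi_n\one_{S_{n,q}}$ restricts its first factor and multiplies its second factor by a function with values in $[2^{-n},1]$. After normalizing the second factor, we again have a block. Since
\[
N=\sum_{n\ge1}\sum_{q\in D_n}\psi_n\one_{S_{n,q}}\cdot\one_{R_q}N,
\]
condition \ref{M3} follows.

\medskip\noindent
\underline{\ref{M3} $\Rightarrow$ \ref{M1}.} Write $N=\sum_{j\in J}\alpha_j\otimes\beta_j$ with non-zero blocks, and let $E=J\cup\{o\}$, where $o\notin J$. By Remark \ref{rem:adm}, the factors have no atoms at finite points. So $B_j(t)=\beta_j((t,\infty])$ is continuous and positive.

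Put $p_{oo}=p$, and for $i,j\in J$ and $k\in E$ define
\begin{align}
p_{oj}(s,t)&=B_j(t)\int_s^tp(s,a)\,\alpha_j(da),\label{eq:oj}\\
p_{ik}(s,t)&=\frac1{B_i(s)}\Big[\delta_{ik}B_i(t)+\int_s^tp_{ok}(b,t)\,\beta_i(db)\Big].\label{eq:ik}
\end{align}
These functions are continuous and non-negative, and they form the identity matrix when $s=t$. Row $o$ sums to one by \eqref{eq:RE}, and then the other rows do so by \eqref{eq:ik}.

We verify \ref{TF2}, beginning with row $o$. Realize the Poisson process in the proof of Theorem \ref{thm:gen} as a superposition of independent Poisson processes with intensities $\alpha_j\otimes\beta_j$, and give their points the marks $j$. Let $X^s_t$ be the mark of the $s$-accepted interval containing $t$, or $o$ if there is none. By \eqref{eq:mecke}, \ref{P3} and \eqref{eq:oj}, we have $\PP(X^s_t=k)=p_{ok}(s,t)$.

Let $s\le u\le t$. By \ref{P1} and \ref{P2},
\[
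\PP(X^s_u=o,\ X^s_t=k)=p_{oo}(s,u)\,p_{ok}(u,t).
\]
For $i\in J$, apply \eqref{eq:mecke} and \ref{P3} to the accepted interval containing $u$. This gives
\begin{align*}
\PP(X^s_u=i,\ X^s_t=k)
&=\int_s^up(s,a)\,\alpha_i(da)\,\Big[\delta_{ik}B_i(t)+\int_u^tp_{ok}(b,t)\,\beta_i(db)\Big]\\
&=p_{oi}(s,u)\,p_{ik}(u,t).
\end{align*}
Summing over the state at time $u$ proves \ref{TF2} for row $o$.

For a row $i\in J$, split the integral in \eqref{eq:ik} at $u$ and use the result for row $o$:
\begin{align*}
p_{ik}(s,t)&=\frac{B_i(u)}{B_i(s)}\,p_{ik}(u,t)+\frac1{B_i(s)}\int_s^u\sum_{l\in E}p_{ol}(b,u)\,p_{lk}(u,t)\,\beta_i(db)\\
&=\sum_{l\in E}p_{il}(s,u)\,p_{lk}(u,t).
\end{align*}
Thus we have a transition function. Each $i\in J$ is stable, because $p_{ii}(s,t)\ge B_i(t)/B_i(s)$.
\end{proof}

\subsection{Chains without an intrinsic time}

\begin{theorem}\label{thm:h}
A function $h$ on $[0,\infty)$ equals $p_{oo}(0,\cdot)$ for some transition function on a countable set if and only if $h$ is continuous, $0<h\le1$, and $\{t:h(t)=1\}$ is an interval containing $0$. This interval may be $\{0\}$. All states other than $o$ can be taken to be stable.
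\end{theorem}

\begin{proof}
For necessity, only the last condition needs proof. If $h(t)<1$, then $p_{oj}(0,t)>0$ for some $j\ne o$. For $u\ge t$ we get $p_{oj}(0,u)\ge p_{oj}(0,t)p_{jj}(t,u)>0$, so $h(u)<1$.

For sufficiency we may assume that $h$ is not identically $1$. By Lemma \ref{lem:peak}, $1-h=\sum_jg_j$, where each $g_j$ is a peak function with some peak $q_j$. Define a block $\alpha_j\otimes\beta_j$ by
\[
\alpha_j((0,t))=g_j(t)\quad(t\le q_j),\qquad
\beta_j((t,\infty])=\frac{g_j(t)}{g_j(q_j)}\quad(t\ge q_j).
\]
It gives mass $g_j(t)$ to $R_t$ for every $t$, and its factors have no atoms at finite points. Hence $M'=\sum_j\alpha_j\otimes\beta_j$ satisfies $M'(R_t)=1-h(t)$, and it is admissible by Remark \ref{rem:adm}.

The measure $N=h(a)^{-1}M'$ is then an admissible sum of blocks, and
\[
h(t)=1-\int_{R_t}h(a)\,N(da\,db).
\]
By Lemma \ref{lem:volterra}, the $p$-function generated by $N$ satisfies $p(0,\cdot)=h$. Theorem \ref{thm:markov} completes the proof.
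\end{proof}

\begin{corollary}\label{cor:notime}
There is a transition function with exactly one instantaneous state $o$ such that, for every clock $\tau$, the function $p_{oo}(0,\tau^{-1}(\cdot))$ has unbounded variation on every non-degenerate interval. In particular, no change of time makes it absolutely continuous on any such interval.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:h} to $h(t)=\exp(-te^{W(t)})$, where $W$ is continuous and nowhere differentiable. Then $h$ is nowhere differentiable on $(0,\infty)$, so it has unbounded variation on every interval. A clock does not change total variation. The state $o$ is instantaneous by Theorem \ref{thm:stable}.
\end{proof}

\subsection{Comparison with homogeneous chains}\label{sec:compare}

Let $p(s,t)=p(t-s)$, and let $\mu$ be the measure in \eqref{eq:kingman}. The image $N$ of $da\,\mu(dx)$ under $(a,x)\mapsto(a,a+x)$ is admissible by Remark \ref{rem:adm}, and it satisfies \eqref{eq:RE}. It is therefore the generator of $p$.

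The next result separates two parts of Kingman's condition. Lower semicontinuity is forced by the countability of the state space, whereas the exponential lower bound is forced by homogeneity.

\begin{corollary}
If $p(t-s)$ is a diagonal entry of a transition function, homogeneous or not, then $\mu$ has a lower semicontinuous density on $(0,\infty)$. Conversely, if $\mu$ has an everywhere positive lower semicontinuous density on $(0,\infty)$, then $p(t-s)$ is such an entry.
\end{corollary}

\begin{proof}
Let $N=\sum_j\alpha_j\otimes\beta_j$ with non-zero blocks. For a Lebesgue null set $A\subset(0,\infty)$, we have $N\{a\in A\}=N\{b\in A\}=0$. So $\alpha_j$ and $\beta_j$ have densities $u_j$ and $v_j$ on $(0,\infty)$. Since $\mu(dx)=N\{a<1,\ b-a\in dx\}$, the measure $\mu$ has on $(0,\infty)$ the density
\[
\sum_j\int_0^1u_j(a)\,v_j(a+x)\,da.
\]
Truncating the sum and the functions $u_j$ exhibits it as an increasing limit of continuous functions.

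Conversely, let $f$ be a positive lower semicontinuous density, and fix $t>0$. Partition $(0,t)$ into countably many intervals with closures in $(0,t)$, and bisect each of them $n$ times. Let $I_n(a)$ be the closure of the resulting cell containing $a$. For $a<t<b<\infty$ put
\[
F_n(a,b)=(1-2^{-n})\min\Big\{n,\ \min_{a'\in I_n(a)}f(b-a')\Big\}.
\]
Then $F_0=0$, and $F_n(a,b)$ increases strictly to $f(b-a)$. On each cell of the $n$th partition, $F_n-F_{n-1}$ is a positive integrable function of $b$ alone, so it is the density of a block. The mass $\mu(\{\infty\})$ contributes one more block. Thus \ref{M2} holds.
\end{proof}

\begin{example}
For $\mu(dx)=e^{-x^2}dx$, the function $p(t-s)$ is a diagonal entry of a non-homogeneous chain. By Kingman's theorem in Section \ref{sec:hom}, it is not a diagonal entry of any homogeneous chain.
\end{example}

\begin{example}
The $p$-function with $\mu=\delta_1$ is not a diagonal entry of any transition function, because $\mu$ has no density. The same conclusion holds when $\mu$ is the uniform distribution on $(0,1)$. In that case $N$ is carried by $\{b-a<1\}$, so it dominates no non-zero block.
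\end{example}

\appendix

\section{Auxiliary facts}\label{sec:app}

Let $\Pi$ be a Poisson process with atomless $\sigma$-finite intensity $N$. The Mecke formula \cite[Chapter 4]{LP17} states that, for every non-negative measurable $\Phi$,
\begin{equation}\label{eq:mecke}
\EE\sum_{\substack{x_1,\dots,x_k\in\Pi\\ \text{distinct}}}\Phi(x_1,\dots,x_k,\Pi)
=\int\EE\,\Phi(x_1,\dots,x_k,\Pi\cup\{x_1,\dots,x_k\})\,dN^{\otimes k}.
\end{equation}

\begin{lemma}\label{lem:limit}
A locally uniform limit $L$ of covering functions is the covering function of an admissible measure.
\end{lemma}

\begin{proof}
The function $L$ is continuous and vanishes for $s=0$. For $s\le s'\le t\le t'$ it satisfies
\[
L(s',t)-L(s,t)\ge L(s',t')-L(s,t')\ge0.
\]
Fix $q>0$. The usual construction of a measure from a two-dimensional distribution function gives a unique finite measure on $R_q$ that assigns mass $L(s,t)$ to $(0,s)\times(t,\infty]$ for $s\le q\le t$. Its mass on $\{b=\infty\}$ is determined by the limit as $t\to\infty$.

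By uniqueness, these measures agree on the intersections $R_q\cap R_{q'}$. They therefore define one measure on $\Gamma$, with covering function $L$. It is admissible by the first identity in \eqref{eq:L}.
\end{proof}

A \emph{peak function} with peak $q>0$ is a continuous function on $[0,\infty)$ that vanishes at $0$, is non-decreasing on $[0,q]$, and is positive and non-increasing on $[q,\infty)$.

\begin{lemma}\label{lem:peak}
Let $t_0\ge0$. A continuous function $g$ that vanishes on $[0,t_0]$ and is positive on $(t_0,\infty)$ is a countable sum of peak functions.
\end{lemma}

\begin{proof}
Fix an integer $n\ge1$. We subtract finitely many peak functions from $g$ so that the remainder satisfies the same hypotheses and is at most $1/n$ on $[0,n]$. Doing this successively for $n=1,2,\dots$ proves the lemma.

Choose a partition of $[0,n+1]$ that contains $n$, such that $g$ oscillates by less than $1/(4n)$ on each cell. Let $v$ be linear on the cells, equal to $(g-\frac1{2n})_+$ at the nodes in $[0,n]$, and zero at the other nodes and beyond $n+1$. Then $0\le v\le(g-\frac1{4n})_+$ everywhere, and $g-v\le1/n$ on $[0,n]$. In particular $g-v$ satisfies the hypotheses of the lemma. If $v=0$, we are done.

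Otherwise $v$ is a sum of $m$ non-zero tent functions $v_1,\dots,v_m$, with vertices at points $q_1,\dots,q_m>t_0$. Let $w_l(t)$ be the minimum of $g-v$ on the closed interval with endpoints $t$ and $q_l$. This is a peak function with peak $q_l$, and $w_l\le g-v$. Hence each $v_l+w_l/(2m)$ is a peak function. After these are subtracted from $g$, the remainder lies between $(g-v)/2$ and $g-v$, as required.
\end{proof}

\end{document}
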